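# Peierls order and a fermionic gap in one-dimensional Bose-Fermi mixtures beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy bosons held in an optical lattice provide a deformable crystal for light polarized fermions. Mean-field simulations, which assume a periodic solution, predict that such a mixture forms a Peierls insulator at half filling. We prove that this phase exists for the full many-body Hamiltonian in the continuum. The result holds for all but finitely many lattice depths and for every sufficiently weak nonzero Bose-Fermi coupling, attractive or repulsive, once the bosons are heavy and numerous enough. The ground state then has period-doubled long-range order and a fermionic charge gap, uniformly in the system size. We determine both the order parameter and the gap up to constant factors. The proof rests on a local energy inequality and requires no gap in the bosonic spectrum.

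## I. Introduction

Atoms in optical lattices reproduce many models of solid-state physics, but a lattice made of light does not yield to the particles it holds. Effects such as the Peierls distortion [1] therefore call for an additional, deformable medium. A gas of heavy bosons mixed with light fermions, as in the Cs-Li experiments [2], is a natural candidate.

Density waves in one-dimensional (1D) Bose-Fermi (BF) mixtures have been studied by bosonization [3,4] and by numerical work on lattice models [5,6]. Treating the bosons as a classical field, Miyakawa, Yabu and Suzuki obtained an exponentially small gap in the homogeneous mixture [7]. Pazy and Vardi described the corresponding lattice instability through an adiabatic Holstein model [8].

Our starting point is the work of Gagge, Mavrogordatos and Larson [9], in which the lattice acts on the bosons alone. They solved a hybrid model numerically, with a classical condensate coupled to free fermions and the doubled period imposed. They found a Peierls phase for both signs of the coupling, and fitted its onset to a Berezinskii-Kosterlitz-Thouless (BKT) law. They cautioned that the periodic ansatz might be responsible for the repulsive branch, and left bosonic quantum fluctuations open. Such fluctuations matter: in the spinless Holstein chain they destroy the order at weak coupling [10,11].

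On the rigorous side, the Peierls distortion has been established for lattice fermions and static ions [12–14]. General methods for quantum symmetry breaking rely on reflection positivity [15], on perturbing a gapped lattice Hamiltonian [16], or on a classical Peierls condition for lattice spins [17]. Crystallization of quantum jellium rests on long-range forces [18]. To our knowledge, none of these results covers a continuum gas with contact interactions and acoustic phonons.

Here we establish the Peierls phase for the many-body Hamiltonian of Ref. [9], with no product ansatz, assumed period or band truncation. The difficulty is that the energy of quantum fluctuations grows with the volume, while a single domain wall has finite energy. We overcome this by altering exact ground states in one bounded region at a time. Domain walls are removed by inserting or deleting a lattice site.

The paper is organized as follows. Section II introduces the model and its Peierls scale. Section III develops the methods, and Sec. IV states and derives the results. We conclude in Sec. V. Four appendixes contain the technical proofs.

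## II. Background: Hamiltonian and Peierls scale

### A. The Hamiltonian

We use the units of Ref. [9], where the lattice potential is $V=V_0\sin^2x$ and $r=m_f/m_b$. We write the couplings as $g_{bf}=g$ and $g_b=ur$, and set $\hat n=r\hat\psi_b^\dagger\hat\psi_b$ and $\hat\rho=\hat\psi_f^\dagger\hat\psi_f$. After multiplication by $r$ and inclusion of chemical potentials, the Hamiltonian on a ring of $L$ sites is

$$
H=\int_0^{\pi L}\!dx\Big[r\,\partial\hat\psi_b^\dagger\partial\hat\psi_b+(V-\mu_b)\hat n+\frac u2:\!\hat n^2\!:+\,\partial\hat\psi_f^\dagger\partial\hat\psi_f-\mu\hat\rho+g\,\hat n\hat\rho\Big].\tag{1}
$$

We fix $V_0,u,\bar n>0$. We choose $\mu_b$ so that the Gross-Pitaevskii (GP) ground-state density $n_{\rm GP}$ at $g=0$ has mean $\bar n$. This corresponds to $\pi\bar n/r$ bosons per site. Ground energies are minimized over the boson number, and also over $N_f$ unless it is specified.

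The fermions obey closed-shell boundary conditions, periodic for odd $N_f$ and antiperiodic for even $N_f$. They are then equivalent to impenetrable bosons [19], and each particle-number sector has a unique positive ground state. Trial states may use distinguishable bosons and any fermionic boundary condition. Indeed, replacing $\Psi$ by the square root of the symmetrized $|\Psi|^2$ does not raise the energy.

For even $L$, the *charge gap* $\Delta_f$ is the length of the interval of $\mu$ on which a ground state has $N_f=L/2$.

An overline denotes a spatial average. The constants $c,C>0$ depend only on $V_0,u,\bar n$, and $|g|$ is always small and nonzero.

### B. Response of the condensate

The stiffness of a condensate of density $n$ against a density change $z$ is the operator

$$
\mathcal Lz=uz-\frac1{2n}\big[n(z/n)'\big]'.\tag{2}
$$

For positive periodic $n$, its inverse $\mathcal K$ has a bounded, exponentially decaying kernel. At $n=n_{\rm GP}$ we define

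$$
K_c=\overline{\cos x\;\mathcal K\cos x},\qquad K_s=\overline{\sin x\;\mathcal K\sin x}.\tag{3}
$$

These measure the response to alternating site populations and to alternating displacements, respectively. We assume $K_c\ne K_s$. Appendix A shows that this excludes at most finitely many depths, and that $K_c>K_s$ in both shallow and deep lattices. In particular,

$$
\frac1{K_{c,s}}=2u+\frac1{\bar n}\Big[1\mp\frac{3V_0}{4(u\bar n+2)}\Big]+O(V_0^2).\tag{4}
$$

### C. The metallic background

The implicit function theorem gives an even, $\pi$-periodic solution $n_0=n_{\rm GP}+O(g)$ of

$$
(-\partial^2+V-\mu_b+un_0+g\rho_0)\sqrt{n_0}=0 .\tag{5}
$$

Here $\rho_0$ is the density of the half-filled lowest band of $h_0=-\partial^2+gn_0-\mu_0$, and $\mu_0$ places the Fermi level at zero. From now on $\mathcal L$ and $\mathcal K$ refer to $n_0$.

Let $f=e^{ix/2}+O(g)$ be the Bloch wave at the Fermi level, with $\overline{|f|^2}=1$ and $f(-x)=f^*(x)$. Its velocity is $v=1+O(g)$. Let $\mathbf f=(f_1,f_2)$ consist of the real and imaginary parts of $f^2$. By parity, the matrix $\overline{f_i\mathcal Kf_j}$ is diagonal, and we order its entries so that $b_1>b_2$. The distortion profile and the Peierls scale are

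$$
\varphi=\frac{\mathcal Kf_1}{b_1},\qquad \varepsilon=\exp\Big(-\frac{\pi v}{b_1g^2}\Big),\qquad b_1=\max(K_c,K_s)+O(g).\tag{6}
$$

Note that $\varphi(x+\pi)=-\varphi(x)$.

For any density $n$ we write $\phi=g(n-n_0)$. The two *reference crystals* are $\phi=\pm m\varphi$. Their amplitude $m$, defined in Eq. (B6), obeys $c\varepsilon\le m\le C\varepsilon$. We work with $|\mu-\mu_0|\le\theta'\varepsilon$, where $\theta'$ is a small constant.

## III. Methods

### A. Locality of the hybrid energy

Consider a bounded density $n\geq0$ on the line, with locally finite kinetic energy. Let $h_n=-\partial^2+gn-\mu$, let $P_n$ be its Fermi projection, and let $\rho_n$ be the density of $P_n$. This density is bounded, since $P_n\le e^{-h_n}$. With $E_-=\max(-E,0)$, the hybrid energy density is

$$
e_n=(\partial\sqrt n)^2+(V-\mu_b)n+\frac u2n^2-(h_n)_-(x,x).\tag{7}
$$

Its average in either reference crystal is denoted by $e_*$.

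A *window* $w=\chi^2$ equals one on an interval and falls to zero along two ramps of length $R$. We use a fixed smooth ramp profile whose mirror image is that of $\tilde\chi=\sqrt{1-w}$. Put $\mathcal E_w(n)=\int w(e_n-e_*)$.

For any one-body density matrix $0\le\gamma\le1$,

$$
{\rm Tr}\,h_n\chi\gamma\chi\ \ge\ -{\rm Tr}\,\chi(h_n)_-\chi\ =\ {\rm Tr}\,h_n\chi P_n\chi-\int\rho_n\chi'^2 .\tag{8}
$$

The inequality uses $\chi\gamma\chi\le\chi^2$, and the equality is the IMS localization formula [20]. Taking $\gamma=P_{n^\sharp}$ for a second density $n^\sharp$, and then exchanging the two, gives

$$
|\mathcal E_w(n)-\mathcal E_w(n^\sharp)|\le C/R\quad\text{if }n=n^\sharp\text{ on the support of }w.\tag{9}
$$

A *move* $n\to n^\sharp$ changes $n$ in a bounded interval and shifts everything to its right by $0$ or $s\pi$. The sign $s=\pm1$ is prescribed. The energy change $\delta\mathcal E$ is the limit of $\mathcal E_w(n^\sharp)-\mathcal E_w(n)$ over growing windows, with the right ramp shifted accordingly. Applying Eq. (9) to differences of windows shows that the limit exists. It also shows that any window equal to one on the changed interval gives $\delta\mathcal E$ within $C/R$.

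### B. Rewarding defects

Let $\ell=\Lambda/\varepsilon$, with $\Lambda$ a large constant. The *block* at $y\in\pi\mathbb Z$ is $[y-5\ell,y+5\ell]$. Let $\eta\ge0$ be a smooth normalized bump of width $\varepsilon^2$, and define

$$
d_y=\min_{\sigma=\pm}\big\|\eta*(\phi-\sigma m\varphi)\big\|_{L^2(\text{block})},\qquad F_y=c_1\min(d_y^2,\varepsilon).\tag{10}
$$

Because of the smoothing, these are also well-defined functions of the operator $\hat n$.

A set $S\subset\pi\mathbb Z$ is *sparse* if its points are more than $11\ell$ apart. We reward defects on the blocks of $S$ and charge a price $\theta\varepsilon$ per block, by subtracting $\sum_{y\in S}(F_y-\theta\varepsilon)$ from the energy. A pair $(n,S)$ is *stable* if no move lowers this modified energy. Here a move may also delete finitely many points of $S$, and must leave it sparse.

**Proposition 1.** *Given $B$, there are $A,c_1>0$ with the following property. For all $\Lambda\ge1$ and $\theta>0$, if $\theta'$ and then $|g|$ are small enough, every stable pair with $n\le B$ has $\|\phi\|_\infty\le A\varepsilon$ and $S=\emptyset$.*

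The proof is in Appendix B.

### C. Cutting and pasting quantum states

We now fix $g$ and let $r\to0$ and $L\to\infty$ along an arbitrary sequence. In the main text, $o(1)$ refers to this limit. Let $\Phi$ be a ground state of $H-\sum_{y\in S}W_y$ with definite particle numbers. The set $S$ is sparse, and $0\le W_y\le1$ depends only on the particle positions within $5\ell+1$ of $y$.

**Lemma 2.** *There is a constant $B$, depending only on $V_0,u,\bar n$, such that the following hold.*

*(a) The integral of $\hat n$ over any lattice period has second moment at most $B$.*

*(b) There is a decomposition $|\Phi|^2=\sum_\alpha p_\alpha|\Phi_\alpha|^2$ into normalized states which, apart from a total weight $o(1)$, are within $o(1)$ of the ground energy. Any sequence of these retained components has a subsequence along which $\hat n$ converges in probability, against compactly supported test functions, to a nonrandom $n\le B$. The $H^1$ norm of $\sqrt n$ on each lattice period is at most $B$.*

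*(c) Fix a move $n\to n^\sharp$ and a window equal to one on the changed interval. Let $\gamma^\sharp$ be one-body density matrices with uniformly bounded densities. Then there are trial states that agree with $\Phi_\alpha$ outside the window, have $\hat n\to n^\sharp$, and satisfy*

$$
\langle H\rangle_\sharp-\langle H\rangle_\alpha\le\delta\mathcal E_b+{\rm Tr}\,h_{n^\sharp}\chi\gamma^\sharp\chi-{\rm Tr}\,h_n\chi\gamma_\alpha\chi+C/R+o(1).\tag{11}
$$

*Here $\gamma_\alpha$ is the fermionic one-body matrix of $\Phi_\alpha$, and $\delta\mathcal E_b$ is the change in the integral of the first three terms of Eq. (7).*

The proof is in Appendix C. No error in Eq. (11) grows with $L$.

### D. Contours in imaginary time

Choose lattice sites $y_j$ around the ring, with spacings in $[\ell,2\ell]$. For even $L$ we take them in $2\pi\mathbb Z$. Let $\beta_j$ be a Lipschitz function of the particle positions within $5\ell+1$ of $y_j$. In $|\nabla\beta_j|^2$, derivatives with respect to boson coordinates carry the weight $r$.

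The positive ground state defines, through the Feynman-Kac formula, a stationary process of continuous particle paths. Divide imaginary time into slabs of length $T$. The box formed by index $j$ and a slab is *good* if $\beta_j<2$ throughout the slab. A *good chain* is a sequence of good boxes, each sharing a side with the next.

**Lemma 3.** *Suppose that $|\nabla\beta_j|^2\le\Gamma$ wherever $\beta_j\le2$. Suppose also that, with $E$ the ground energy,*

$$
H-E\ge\kappa\sum_{y_j\in S}\big(\mathbf 1[\beta_j\ge1]-\tfrac12\big)\tag{12}
$$

*for every sparse set $S$ of these sites. Take $T=(\kappa\Gamma)^{-1/2}$. If $\Gamma/\kappa$ is below an absolute constant, then with positive probability a closed good chain winds once around the ring. Moreover, any two boxes of one slab are joined by a good chain with probability tending to one as $\Gamma/\kappa\to0$, uniformly in $L$.*

The proof is in Appendix D.

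## IV. Results

The Bragg amplitude of the doubled period is $\mathcal O=(\pi L)^{-1}\int e^{ix}\hat n\,dx$.

**Theorem.** *Fix $V_0,u,\bar n>0$ with $K_c\ne K_s$. There are $g_0,c,C>0$ such that, for each $0<|g|<g_0$, there exist $r_0>0$ and $L_0$ with the following property. For all $0<r<r_0$ and all even $L\ge L_0$,*

$$
c\,\varepsilon\le\Delta_f\le C\,\varepsilon,\qquad c\,\frac{\varepsilon^2}{g^2}\le\big\langle|\mathcal O|^2\big\rangle\le C\,\frac{\varepsilon^2}{g^2},\tag{13}
$$

*where the expectation is taken in any ground state with $N_f=L/2$.*

The constants are chosen in the following order. Lemma 2 fixes $B$, and Proposition 1 fixes $A$ and $c_1$. We then take $\theta<c_1/10$ small, $\Lambda$ large, $\theta'$ small, and finally $g_0$ small. It suffices to treat the three values $\mu=\mu_0$ and $\mu_0\pm\theta'\varepsilon$.

### A. A local energy inequality

Subtract $e_*$ times the ring length from $H$, and call the resulting ground energy $E_L$. For even $L$ put $E^*=\min(E_L,E_{L+1})$. We claim that, for small $r$ and large $L$, on both rings and for every sparse $S$,

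$$
H\ \ge\ E^*+\sum_{y\in S}(F_y-\theta\varepsilon).\tag{14}
$$

Minimize the ground energy of $H-\sum_S(F_y-\theta\varepsilon)$ jointly over the two rings and all sparse sets. It is enough to show that a minimizer has $S=\emptyset$.

Suppose this fails along a sequence with $r\to0$ and $L\to\infty$. After a translation, $0\in S$. Along a subsequence the parity of the ring is fixed, the sets $S$ converge locally, and Lemma 2(b) gives a limit $n$. Choose $s$ so that a shift leads to the other ring of the pair.

For any move, take $\gamma^\sharp=P_{n^\sharp}$ in Eq. (11). By Eq. (8), the quantum energy increases by at most $\delta\mathcal E+C/R+o(1)$. The finitely many rewards affected by the move converge to their classical values. Since $R$ is arbitrary, minimality implies that $(n,S)$ is stable. This contradicts Proposition 1 and proves Eq. (14).

### B. Period doubling

Take $\beta_j=d_{y_j}/\sqrt\varepsilon$. On a ring attaining $E^*$, Eq. (14) implies Eq. (12) with $\kappa=c_1\varepsilon$.

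A smooth nonnegative bump obeys $\eta'^2\le2\|\eta''\|_\infty\eta$. Hence $|\nabla\beta_j|^2$ is at most a $g$-dependent constant times $r^2\int_{\rm block}\eta*\hat n$. The integral is bounded where $\beta_j\le2$. Thus $\Gamma=O(r^2)$, and Lemma 3 applies.

On any interval of length $\ell$, the two reference crystals are at $L^2$ distance at least $c\sqrt{\Lambda\varepsilon}$. For large $\Lambda$, a good box therefore has a unique minimizing sign $\sigma$ in Eq. (10), and adjacent good boxes have the same sign. Going once around an odd ring reverses $\varphi$, so no closed good chain can wind around it. Consequently $E^*=E_L$.

On the even ring, Lemma 3 shows that any two blocks have $\beta_j<2$ and equal signs with probability $1-o(1)$, whatever their distance. For such a block, the Cauchy-Schwarz inequality gives

$$
\Big|\frac1{y_{j+1}-y_j}\int_{y_j}^{y_{j+1}}e^{ix}\,\eta*(\phi-\sigma_jm\varphi)\,dx\Big|\le\frac{2\varepsilon}{\sqrt\Lambda}.
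$$

The remaining blocks contribute $o(1)$ to $\mathcal O$ in mean square. Indeed, their fraction tends to zero in probability, and the spatial average of the squared local masses is bounded by Lemma 2(a), also in the sense of Eq. (C3).

The background $n_0$ has no Fourier component at this wavenumber, and $|\overline{e^{ix}\varphi}|=1+O(g)$. We obtain

$$
|g|\,\langle|\mathcal O|^2\rangle^{1/2}=m[1+O(g)]+O(\varepsilon/\sqrt\Lambda)+o(1).
$$

This is the second part of Eq. (13), once we know that $N_f=L/2$.

### C. The fermionic gap

*Counting fermions.* Let $\Theta$ be a smooth step rising from 0 to 1 on $[0,\ell]$. Put $w_j(x)=\Theta(x-y_j)-\Theta(x-y_{j+1})$. For fermion positions $x_i$, define

$$
Z_j=\sum_i\Theta(x_i-y_j)\ \ ({\rm mod}\ 1),\qquad Q_j=\sum_iw_j(x_i)-\frac{y_{j+1}-y_j}{2\pi}.\tag{15}
$$

Both depend only on the fermions in $[y_j,y_j+3\ell]$. They satisfy $Z_j-Z_{j+1}=Q_j$ modulo one, and $\sum_jQ_j=N_f-L/2$.

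We first evaluate them in a reference crystal, with Hamiltonian $h_\sigma$ and Fermi projection $P$. By Appendix B3, $|h_\sigma|\ge m/4$, and there is one fermion per two sites. It follows that $h_\sigma^2\ge c(h_0^2+\varepsilon^2)$. Equation (B1), summed over images on a ring with $L\ge1/\varepsilon$, then gives the Hilbert-Schmidt bound

$$
\|h_\sigma^{-1}p\|_{\rm HS}^2\le C\|p\|_2^2/\varepsilon\tag{16}
$$

for any function $p$.

An empty level $E_a$ and an occupied level $E_b$ obey $|E_a-E_b|\ge|E_a|$. As in the Davis-Kahan argument [21], this yields $\|P^\perp UP\|_{\rm HS}\le\|h_\sigma^{-1}[h_\sigma,U]P\|_{\rm HS}$. Take $U=w_j$ or $U=e^{2\pi i\Theta(x-y_j)}$. Since $[h_\sigma,U]=-U''-2U'\partial$ and $\|\partial P\|\le C$, we find $\|P^\perp UP\|^2_{\rm HS}\le C/\Lambda$.

In this Fermi sea, $Q_j$ therefore has mean zero and variance at most $C/\Lambda$. Also,

$$
|\langle e^{2\pi iZ_j}\rangle|^2=\det{}_{{\rm ran}P}(PU^\dagger PUP)\ge1-C/\Lambda .
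$$

Thus $Z_j$ is concentrated near a point of the circle that does not depend on $j$. The two signs and the two boundary conditions give a set $\mathcal Z$ of at most four such points. We now take

$$
\beta_j=40\max\{{\rm dist}(Z_j,\mathcal Z),|Q_j|\}.
$$

In a reference Fermi sea, $\beta_j\ge1$ has probability at most $C/\Lambda$. From $w_j'^2\le Cw_j/\ell^2$ we obtain $\Gamma=C/\ell$.

*The energy inequality.* We show that Eq. (12) holds for these functions with $\kappa=\theta\varepsilon$. Suppose it fails along a sequence, and let $\Phi$ be a ground state of $H-\kappa\sum_S\mathbf 1[\beta_j\ge1]$.

The probability of $\beta_j\ge1$, averaged over $S$, then exceeds $1/2$. Since $\langle H\rangle\le E_L+\kappa|S|$, Eq. (14) bounds the average of $\langle F_{y_j}\rangle$ by $2\kappa$. Hence $\mathbf 1[\beta_j\ge1]-F_{y_j}/(8\kappa)$ has expectation above $1/4$ for some $j$. Translate that $y_j$ to the origin. Lemma 2(b) supplies components $\Phi_\alpha$ with

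$$
{\rm Prob}(\beta_j\ge1)\ge1/5,\qquad F_0(n)\le8\kappa .\tag{17}
$$

Let $p=\phi-\sigma m\varphi$ on the block, with the minimizing sign, and $p=0$ elsewhere. Then $\|p\|_2^2\le C\theta\varepsilon$, because the $H^1$ bound makes the smoothing error negligible. By Eq. (16), $\tilde h=h_\sigma+p$ obeys $|\tilde h|\ge m/8$. The same energy-denominator estimate shows that its Fermi projection $\tilde P$ satisfies $\|\tilde P-P\|_{\rm HS}^2\le C\theta$.

Apply Eq. (11) with $n^\sharp=n$, $\gamma^\sharp=\tilde P$, and a window equal to one on $[-3\ell,3\ell]$ with ramps of length $\ell$. Only one reward can change, so

$$
{\rm Tr}\,\tilde h\chi(\gamma_\alpha-\tilde P)\chi\le\kappa+C/\ell+o(1).
$$

Now paste in the opposite way, keeping the fermions of $\Phi_\alpha$ inside the window and the sea $\tilde P$ outside. This state has one-body matrix $\tilde\gamma=\chi\gamma_\alpha\chi+\tilde\chi\tilde P\tilde\chi$. The IMS formula gives ${\rm Tr}\,\tilde h(\tilde\gamma-\tilde P)\le\kappa+C/\ell+o(1)$.

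Its mean number of particles and holes relative to $\tilde P$ is therefore at most $C(\theta+1/\Lambda)+o(1)$. A state with mean excitation number $\nu$ has vacuum weight at least $1-\nu$. The same observation compares the seas $\tilde P$ and $P$. It follows that

$$
{\rm Prob}(\beta_j\ge1)\le C\big(\sqrt\theta+\Lambda^{-1/2}\big)+o(1),
$$

which contradicts Eq. (17).

*Lower bound on the gap.* Since $\Gamma/\kappa=C/(\theta\Lambda)$ is small, Lemma 3 gives a closed good chain around the ring. Lift the $Z_j$ to real functions, continuous in time, with $Z_j-Z_{j+1}=Q_j$, and interpolate linearly between neighbors.

Along the chain, this lift stays within $1/10$ of $\mathcal Z$. Four arcs of length $1/5$ do not cover the circle, so the winding number vanishes. Up to sign, that number is $N_f-L/2$. Every ground state at the three chosen values of $\mu$ is therefore half filled, and $\Delta_f\ge2\theta'\varepsilon$.

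*Upper bound on the gap.* Suppose that, along a sequence, half filling persists on $[\mu_0,\mu_0+t]$, with $t$ a fixed multiple of $\varepsilon$. The ground state at $\mu_0$ minimizes the problem of Sec. IV A. Its limit $n$ therefore has $\|\phi\|_\infty\le A\varepsilon$.

For $t'=0,t/2,t$, apply Eqs. (8) and (11) at chemical potential $\mu_0+t'$, with $n^\sharp=n$ and the corresponding Fermi sea. This gives

$$
0\le{\rm Tr}\,(h_n-t')\chi\gamma_\alpha\chi+{\rm Tr}\,\chi(h_n-t')_-\chi\le C/R+o(1).
$$

The first trace is affine in $t'$. Taking the second difference gives ${\rm Tr}\,\chi\,\tau(h_n)\chi\le C/R$, where $\tau$ is the tent function supported on $[0,t]$. Letting the window and its ramps grow shows that $h_n$ has no spectrum in $(0,t)$.

The spectrum of $h_0$ contains a fixed neighborhood of zero, so $t\le2A\varepsilon$. The same argument applies below $\mu_0$. This completes the proof. ∎

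## V. Concluding remarks

We have shown that the Peierls phase proposed in Ref. [9] survives all quantum fluctuations of both species when the bosons are heavy and numerous. In a lattice, the repulsive branch is thus not an artifact of the periodic ansatz. The many-body gap obeys

$$
\ln\Delta_f=-\frac{\pi}{g_{bf}^2\max(K_c,K_s)}+O(1/|g_{bf}|).
$$

As $V_0\to0$, the leading coefficient reduces to the mean-field result of Ref. [7]. Equation (4) shows that a shallow lattice enhances the gap exponentially. The inequality $K_c>K_s$ in shallow and deep lattices agrees with the observation in Ref. [9] that the sites alternate in population rather than in position.

Every fixed weak coupling lies in the ordered phase for small enough $r$. Any threshold for the onset of order must therefore vanish with the mass ratio.

Our argument does not establish the Luttinger liquid or the BKT transition expected at fixed $r$. It gives no numerical values for $g_0$, $r_0$ or $L_0$. Explicit thresholds, other fillings and a harmonic trap are natural next steps.

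## Appendix A: Comparison of the two distortions

The GP minimizer at fixed mean density is unique and nondegenerate, so $K_c$ and $K_s$ are analytic in $V_0\ge0$. They have the variational form $K_c=\sup_z(\overline{z\cos x})^2/\overline{z\mathcal Lz}$, and likewise for $K_s$. In this appendix $n=n_{\rm GP}$.

For a shallow lattice, $n=\bar n(1+t\cos2x)+O(V_0^2)$ with $t=V_0/(2u\bar n+4)$. The maximizers at $V_0=0$ are $z=\cos x$ and $z=\sin x$. For these,

$$
\overline{z\mathcal Lz}=\frac u2+\frac{1\mp3t/2}{4\bar n}+O(V_0^2),
$$

which gives Eq. (4).

For a deep lattice, a Gaussian trial state bounds the mean GP energy, without the chemical potential, by $CV_0^{1/2}$. Hence $\overline{n\sin^2x}\le CV_0^{-1/2}$, and the kinetic bound gives $n\le CV_0^{1/4}$. The choice $z=n\cos x$ yields $K_c\ge cV_0^{-1/4}$.

By symmetric rearrangement, $n$ is nonincreasing on $[0,\pi/2]$. Superposing Poincaré inequalities on the intervals $[0,a]$ gives $\int_0^{\pi/2}n\xi'^2\ge\int_0^{\pi/2}n\xi^2$ whenever $\xi(0)=0$. The maximizer $z=n\xi$ for $K_s$ is odd and $\pi$-antiperiodic. The Cauchy-Schwarz inequality therefore gives $K_s\le2\,\overline{n\sin^2x}\le CV_0^{-1/2}$.

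Thus $K_c-K_s>0$ for small positive and for large $V_0$. By analyticity it has finitely many zeros.

## Appendix B: Proof of Proposition 1

Here $o(\cdot)$ refers to $g\to0$, and unlabeled norms are supremum norms. We take $c_1\le1$.

### 1. Fermionic response

Let $G_\phi=(h_0+\phi-i\omega)^{-1}$ with $\omega>0$. For $\omega$ below a small constant, analytic continuation of the Bloch waves gives

$$
G_0(x,x')=\frac iv\big[f(x_>)f^*(x_<)+O(\omega)\big]e^{-[\omega/v+O(\omega^2)]|x-x'|}.\tag{B1}
$$

Above that constant, $|G_0|\le C\omega^{-1/2}e^{-c\sqrt\omega|x-x'|}$. Hence $|G_0|\le C$ and $\int|G_0|dx'\le C/\omega$. Define the susceptibility kernel

$$
X_\Omega(x,x')=-\frac1\pi\,{\rm Re}\int_\Omega^\infty G_0(x,x')^2\,d\omega .
$$

It obeys $\|X_\Omega-X_{\Omega'}\|\le C|\ln(\Omega/\Omega')|$ and $\int|X_\Omega|\,|x-x'|\,dx'\le C/\Omega$.

For small $M\ge\max(\|\phi\|,\varepsilon)$, we claim that

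$$
\|\rho_n-\rho_0+X_M\phi\|\le CM.\tag{B2}
$$

At $\mu=\mu_0$, the density difference is $-\pi^{-1}\int_0^\infty{\rm Re}(G_\phi-G_0)(x,x)\,d\omega$, with a zero mode counted by half. Take $\Omega$ to be a large constant times $M$. For $\omega\ge\Omega$, the Neumann series gives $G_\phi-G_0=-G_0\phi G_0+O(M^2/\omega^2)$ on the diagonal. This range contributes $-X_\Omega\phi+O(M)$.

For the lower range, use the spectral theorem and $|\arctan(1/t)-t/(1+t^2)|\le C/(1+t^2)$. They bound the contribution of $G_\phi$ by $C\Omega|G_\phi(x,x)|_{\omega=\Omega}\le CM$, and similarly for $G_0$. The same quantity bounds the local spectral weight in $[-\Omega,\Omega]$. This covers zero modes and $\mu\ne\mu_0$, and proves Eq. (B2).

Divide the line into cells of length $2\pi$. Let $\mathbf D_j=(\Pi\phi)_j$ be the average of $\phi\mathbf f$ over cell $j$, and let $D_j$ be its first component. The adjoint map is $\Pi^*\boldsymbol\zeta=\mathbf f\cdot\boldsymbol\zeta_j$ on cell $j$. Integrating the square of Eq. (B1) gives

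$$
X_\Omega=\Pi^*J_\Omega\Pi+Y_\Omega,\qquad J_\Omega(k)=\frac{e^{-4\pi\Omega|k|/v}}{2\pi v|k|}\quad(k\ne0),\tag{B3}
$$

where $J_\Omega$ acts by convolution and $J_\Omega(0)=0$. Uniformly in small $\Omega$, the kernel $Y_\Omega$ is $O(|x-x'|^{-2})$ at large distances and at most logarithmic on the diagonal. The sequence $J_\Omega$ has uniformly bounded variation. Its Fourier transform satisfies

$$
\hat J_\Omega(0)=\frac{\ln(1/\Omega)}{\pi v}+O(1),\qquad\hat J_\Omega(q)\le\min\{\hat J_\Omega(0),\,C\ln(2\pi/|q|)\}.
$$

### 2. Tame profiles

Suppose that $\varepsilon\le M\ll1$, and that both $\phi$ and $(g^{-2}\mathcal L-X_M)\phi$ are $O(M)$. Then

$$
\phi=D_j\varphi+O(g^2M)\ \text{on cell }j,\qquad D_{j+1}-D_j=O(g^2M),\qquad\|\phi\|\ln(M/\varepsilon)=O(M).\tag{B4}
$$

To prove this, put $\boldsymbol\zeta=g^2J_M\mathbf D$. Applying $g^2\mathcal K$ gives $\phi=\mathcal K\Pi^*\boldsymbol\zeta+O(g^2M)$. Bounded variation of $J_M$ gives $\boldsymbol\zeta_{j+1}-\boldsymbol\zeta_j=O(g^2M)$. Since $\mathcal K$ decays exponentially, $\phi=(\mathcal K\mathbf f)\cdot\boldsymbol\zeta_j+O(g^2M)$ on cell $j$. In components,

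$$
D^{(i)}=g^2b_iJ_MD^{(i)}+O(g^2M),\qquad g^2b_1\|J_M\|=1-\frac{g^2b_1}{\pi v}\ln\frac M\varepsilon+O(g^2).
$$

Because $b_2/b_1\le1-c$, the second component is $O(g^2M)$. This gives the first two claims. Taking norms in the first component gives the third.

We call $\phi$ *tame* if the hypothesis holds with $M=\varepsilon$. Its first two derivatives are then $O(\varepsilon)$. Tameness is preserved by lattice translations. Up to a constant, it is also preserved by smooth interpolation between tame profiles over lengths at least $c/\varepsilon$. Indeed, the commutator of the cutoff with $X_\varepsilon$ is bounded by the first-moment estimate, and that with $g^{-2}\mathcal L$ contributes $O(\varepsilon^2/g^2)$.

By Eqs. (5) and (B2), the gradient of the hybrid energy with respect to $\phi$ is $O(\varepsilon)$ at a tame profile. Integrating along the segment between two tame profiles that differ on a bounded set gives

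$$
|\delta\mathcal E|\le C\varepsilon\,\|\phi-\phi^\sharp\|_{L^1}.\tag{B5}
$$

### 3. Energy of periodic tame profiles

Set $\Omega=\varepsilon/|g|$ and define $m$ by

$$
k_*:=\frac1{g^2b_1}-\hat J_\Omega(0)-\overline{\varphi Y_\Omega\varphi}=\frac1{\pi v}\ln\frac{2\Omega}m .\tag{B6}
$$

Since $k_*=(\pi v)^{-1}\ln(\Omega/\varepsilon)+O(1)$, we have $c\varepsilon\le m\le C\varepsilon$.

Write $d(I)=\min_\sigma\|\phi-\sigma m\varphi\|_{L^2(I)}$. Let $\phi$ be tame with period $p\in\pi\mathbb N$. For disjoint intervals $I$ in one period, each of length at least $10/\varepsilon$, we prove

$$
\int_0^p(e_n-e_*)\ge c_0\sum_I\min\{d(I)^2,\varepsilon\}-p\,\varepsilon^2[C\theta'+o(1)].\tag{B7}
$$

The constant $c_0>0$ does not depend on $p$ or on the intervals. The mean fermion density is $1/(2\pi)+O(\varepsilon)$, so changing $\mu$ produces only the $\theta'$ term. We may thus set $\mu=\mu_0$.

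*High frequencies.* Let $\lambda_\phi(\omega)$ be the Lyapunov exponent of $h_0+\phi$ at energy $i\omega$. Its variation is $\delta\lambda={\rm Re}\,\overline{G_\phi(x,x)\delta\phi}$ [22]. Integrate the density formula along $t\phi$, $0\le t\le1$, and expand the bosonic energy using Eq. (5). The result is

$$
\overline{e_n}-\overline{e_{n_0}}=\tfrac12\overline{\phi(g^{-2}\mathcal L-X_\Omega)\phi}-\frac1\pi\int_0^\Omega\Big(\lambda_\phi-\frac\omega v\Big)d\omega+o(\varepsilon^2).\tag{B8}
$$

The Neumann remainder is $O(\varepsilon^3/\Omega)$, and the bosonic remainder is $O(\varepsilon^3/|g|^3)$. We also used $\lambda_0=\omega/v+O(\omega^2)$ and ${\rm Re}\,G_0(x,x)=O(\omega)$.

The Fourier symbol of $\Pi\mathcal K\Pi^*$ has norm at most $b_1+C|q|$. Completing the square therefore gives

$$
\overline{\phi\mathcal L\phi}\ge\sum_q\frac{|\hat{\mathbf D}_q|^2}{b_1+C|q|}.
$$

For $|q|\le|g|^3$, replacing $g^{-2}(b_1+C|q|)^{-1}-\hat J_\Omega(q)$ by its value at zero loses at most $O(g)$. For larger $|q|$, this expression is at least $c/g^2-C\ln(1/|g|)$, which exceeds its value at zero. Equation (B4) and the decay of $Y_\Omega$ give $\overline{\phi Y_\Omega\phi}=\overline{\varphi Y_\Omega\varphi}\;\overline{D^2}+o(\varepsilon^2)$.

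The first term of Eq. (B8) is therefore at least $\frac12k_*\overline{D^2}-o(\varepsilon^2)$. It equals $\frac12k_*m^2$ for the reference crystals.

*Low frequencies.* Write a solution as $af+\tilde af^*$, with derivative $af'+\tilde af^{*\prime}$. Then

$$
\begin{pmatrix}a\\ \tilde a\end{pmatrix}'=\frac{\phi-i\omega}{iv}\begin{pmatrix}|f|^2&f^{*2}\\-f^2&-|f|^2\end{pmatrix}\begin{pmatrix}a\\ \tilde a\end{pmatrix}.
$$

For $\omega\le\Omega$, the transfer matrix over cell $j$ is

$$
1+\frac{2\pi}v\big(\mathbf B_j\cdot\boldsymbol\sigma-iD^0_j\sigma_z\big)+O(\Omega^2).\tag{B9}
$$

Here $\boldsymbol\sigma$ are the Pauli matrices, and $\mathbf B_j=(\mathbf D_j,\omega)$ up to a fixed orthogonal transformation. The cell average $D^0_j$ of $\phi|f|^2$ is $O(g^2\varepsilon)$, by Eq. (B4) and the antiperiodicity of $\varphi$.

Let $\mathbf s_j$ be the unit Bloch-sphere vector of the growing Floquet solution, and let $\mathbf e_j=\mathbf B_j/|\mathbf B_j|$. Equation (B9) gives

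$$
v\lambda_\phi=\overline{\mathbf B\cdot\mathbf s}+O(\Omega^2)=\overline{|\mathbf B|\big(1-\tfrac12|\mathbf s-\mathbf e|^2\big)}+O(\Omega^2),
$$

$$
|\mathbf s_{j+1}-\mathbf s_j|\le C|\mathbf B_j|\,|\mathbf s_j-\mathbf e_j|+Cg^2\varepsilon .
$$

For $\varepsilon\le\omega\le2\varepsilon$ we have $|D_j-D_k|\le C\varepsilon|\mathbf e_j-\mathbf e_k|$. Summing the increments of $\mathbf s$ then shows that, for $|k|\le1/\varepsilon$,

$$
\overline{(D_{j+k}-D_j)^2}\le C\varepsilon^2\,\overline{|\mathbf s-\mathbf e|^2}+o(\varepsilon^2).
$$

Insert these estimates in Eq. (B8), keeping the nonnegative term $|\mathbf s-\mathbf e|^2$ only for $\omega\in[\varepsilon,2\varepsilon]$. The integral of $|\mathbf B|-\omega$ combines with $k_*D^2/2$ into the familiar Peierls double well [7],

$$
\mathcal U(D)=\frac{D^2}{2\pi v}\Big(\ln\frac{|D|}m-\frac12\Big),\qquad\mathcal U(D)-\mathcal U(m)\ge c(|D|-m)^2 .
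$$

For a reference crystal, Eq. (B9) is independent of $j$, and $v\lambda=\sqrt{\omega^2+m^2}+O(\Omega^2)$. Its energy in Eq. (B8) is thus $\mathcal U(m)+o(\varepsilon^2)$. Therefore

$$
\overline{e_n}-e_*\ge c\,\overline{\mathcal D}-o(\varepsilon^2),\qquad\mathcal D_j=(|D_j|-m)^2+\varepsilon\!\!\sum_{|k|\le1/\varepsilon}\!\!(D_{j+k}-D_j)^2 .
$$

To deduce Eq. (B7), split the cells of $I$ into groups of between $1/(4\varepsilon)$ and $1/(2\varepsilon)$ consecutive cells. In each group, choose the cell with smallest $\mathcal D_j$, and let $\sigma$ be the sign of $D_j$ there. The sum of $(D-\sigma m)^2$ over this group and its neighbors is at most $C\sum_{\rm group}\mathcal D$.

If two neighboring groups receive different signs, then $\sum_I\mathcal D\ge c\varepsilon$. Otherwise, Eq. (B4) gives $d(I)^2\le C\sum_I\mathcal D+o(\varepsilon^2)|I|$. This proves Eq. (B7).

*Gap of the reference crystal.* Replace $i\omega$ by a real energy $|E|\le m/2$. The leading generator in Eq. (B9) has eigenvalues $\pm\sqrt{m^2-E^2}$ and a bounded condition number. The transfer matrix therefore has eigenvalues off the unit circle, and $E$ lies in a gap. The number of fermions per cell is an integer within $O(\varepsilon)$ of one, so it equals one.

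### 4. Stable pairs are tame

Let $M=\max(\|\phi\|,\varepsilon)\le C|g|$. The fermionic energy change is at most $\int\rho_n\delta\phi$. To first order, the reward changes by at most $CM\|\delta\phi\|_{L^1}$. Varying $\sqrt n$ with both signs shows that $\xi=\sqrt{n/n_0}$ solves

$$
(n_0\xi')'=n_0\big[un_0(\xi^2-1)+\mathcal P\big]\xi,\qquad\mathcal P=g(\rho_n-\rho_0)+O(gM).
$$

The density is not identically zero, since a small, slowly cut-off multiple of $n_0$ would lower the energy. Hence $\xi>0$.

Suppose that $\xi>1+C\|\mathcal P\|$ somewhere. Following $\xi$ in a direction where it is nondecreasing, we find that it grows without bound. If instead $\xi<1-C\|\mathcal P\|$ somewhere, the same reasoning makes it cross zero. Therefore $\xi-1$ and its first two derivatives are $O(\|\mathcal P\|)$. Substitution in Eq. (2) gives

$$
\mathcal L(n-n_0)=-\mathcal P+O(\|\mathcal P\|^2).
$$

By Eq. (B2), $\|\mathcal P\|\le C|g|M\ln(1/M)$, and so $(g^{-2}\mathcal L-X_M)\phi=O(M)$. The last claim of Eq. (B4) now forces $M\le A\varepsilon$. Thus $\phi$ is tame, with constants independent of $c_1$, $\Lambda$ and $\theta$.

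### 5. Removing a rewarded block

Set $c_1=\min(1,c_0/2)$ and suppose that $0\in S$. Tile the line with intervals of length $\ell_1=\Lambda_1/\varepsilon$, where $\Lambda_1\ge40\Lambda$, with one tile centered at zero. Choose tiles $I_-$ and $I_+$ on its two sides, with minimizing signs $\sigma_\pm$.

First interpolate within the middle third of $I_\pm$, so that the profile equals $\sigma_\pm m\varphi$ on the middle ninth. By Eq. (B5), this costs at most $C\varepsilon\sqrt{\ell_1}\,d(I_\pm)$. Call the new density $n^\flat$.

Take a window with ramps of length $\ell_1/10$ inside these middle ninths. Choose the distance $p$ between the ramps to be an even multiple of $\pi$ if $\sigma_-=\sigma_+$, and an odd multiple otherwise. The part of $n^\flat$ under the window then extends to a tame profile of period $p$. The translates of $w$ sum to one. By Eq. (9), $\mathcal E_w(n^\flat)$ therefore obeys the lower bound (B7) up to $C/\ell_1$.

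Next replace everything under the window by a reference crystal, shifting by one site if the signs differ. The window energy of the result is $O(1/\ell_1)$, by Eq. (9) and two integrations by parts.

Finally, delete the points of $S$ whose rewards are affected. Their blocks, enlarged by the width of $\eta$, lie either between the two middle thirds or inside $I_\pm$. Half of the bound (B7) pays for the rewards of the first kind. Those of the second kind total at most $d(I_-)^2+d(I_+)^2$. We apply the other half of (B7) to the tiles strictly between $I_-$ and $I_+$.

At least one price is saved. The modified energy thus changes by at most

$$
-\theta\varepsilon-\frac{c_0}2\sum_{I\ \rm between}\min\{d(I)^2,\varepsilon\}+C\sum_\pm\big[\varepsilon\sqrt{\ell_1}\,d(I_\pm)+d(I_\pm)^2\big]+\frac C{\ell_1}+p\varepsilon^2[C\theta'+o(1)].\tag{B10}
$$

Call a tile *clean* if $d(I)^2\le\theta_1\varepsilon$. Choose $\Lambda_1$ large, and then $\theta_1<1$ small, so that the third and fourth terms total at most $\theta\varepsilon/4$ when both $I_\pm$ are clean. For arbitrary tiles they total at most $C\Lambda_1\varepsilon$. Choose $N$ with $c_0N\theta_1/2>C\Lambda_1$.

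If each side has a clean tile among its first $N$, take these as $I_\pm$. Otherwise take tile $N+1$ on each side. At least $N$ intervening tiles are then not clean, so the second term outweighs the third and fourth.

In both cases $p\varepsilon\le(2N+3)\Lambda_1$. The last term is thus below $\theta\varepsilon/4$ for small $\theta'$ and $g$. Expression (B10) is negative, which contradicts stability. ∎

## Appendix C: Proof of Lemma 2

### 1. Local bounds

Let $\mathcal H_j$ be one plus the sum of the two kinetic energies and $\int:\!\hat n^2\!:$ in lattice period $j$. Let $N$ be the integral of $\hat n$ over that period.

Condition on $N>0$, and split the period into $\lceil N\rceil$ equal intervals of length $a$. For any point $x_0$ of such an interval,

$$
\int|\psi|^2\le2a|\psi(x_0)|^2+2a^2\int|\psi'|^2 .
$$

Apply this to each ordered pair of bosons sharing an interval. There are at least $(N/r)^2/\lceil N\rceil-N/r$ such pairs. Multiplying by $r^2/a$ gives $N^2\le C\mathcal H_j$ for small $r$.

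For fermions with kinetic energy $\mathcal T$ in the period, split the Neumann modes at index $k$. The Pauli principle gives $\rho(x)\le C(k+\mathcal T/k)$, hence $\rho\le C\sqrt{1+\mathcal T}$. Conditioning on the boson positions, we obtain

$$
\langle N^2\rangle+\Big\langle\int\hat n\hat\rho\Big\rangle\le C\langle\mathcal H_j\rangle,\qquad\Big\langle\int\hat\rho\Big\rangle\le C\langle\mathcal H_j\rangle^{1/2}.\tag{C1}
$$

We use localization in Fock space [23]. For $0\le\tilde\chi\le1$, it produces a state whose normal-ordered correlations follow from $\hat\psi\mapsto\tilde\chi\hat\psi$. Kinetic energies transform according to

$$
\int|(\tilde\chi\psi)'|^2=\int\big(\tilde\chi^2|\psi'|^2-\tilde\chi\tilde\chi''|\psi|^2\big).\tag{C2}
$$

Consider any state within energy one of the minimum, and let $\mathcal M=\max_j\langle\mathcal H_j\rangle$. Empty the maximizing period, with ramps in its two neighbors. By Eq. (C1), the energy falls by at least $c\mathcal M-C\sqrt{\mathcal M}-C|g|\mathcal M-C$, including the rewards. Hence $\mathcal M\le C$.

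This proves (a). The Hoffmann-Ostenhof inequality [24] states that the kinetic energy density dominates the squared gradient of the square root of the mean density. It gives the local $H^1$ and supremum bounds for both species.

We also record a tail bound used in Sec. IV B. Summing Eq. (C1) gives $H\ge cL\,\mathcal N-CL$, where $\mathcal N$ is the spatial average of the squared local masses. Define these masses with smooth nonnegative bumps covering the periods. Then $|\nabla\mathcal N|^2\le Cr^2(1+\mathcal N)^{3/2}$. For a large constant $C'$, put $\Xi=\zeta(\mathcal N)$, with $\zeta$ a smooth step rising on $[C',2C']$. In a ground state of $H$, the IMS identity reads $\langle\Xi(H-E)\Xi\rangle=\langle|\nabla\Xi|^2\rangle$. Since $E\le0$, it gives

$$
\big\langle\mathcal N\,\mathbf 1[\mathcal N>2C']\big\rangle\le Cr^2 .\tag{C3}
$$

### 2. Decomposition

Cover $[-1/a,1/a]$ by a partition of unity made of tent functions $t_i$ of width $a$. Take a smooth partition $\sum_\alpha\Xi_\alpha^2=1$ in the variables $\int t_i\hat n$, which resolves each of them to accuracy $a^3$. Set $\Phi_\alpha\propto\Xi_\alpha\Phi$.

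By the IMS formula, the mean excess energy of the components is $O(r^2)$ at fixed $a$. Every excess is nonnegative. If $a\to0$ slowly enough, Markov's inequality shows that all but a weight $o(1)$ have excess $o(1)$.

These components obey the local bounds. Their mean densities therefore converge locally uniformly along a subsequence. Each $\int t_i\hat n$ lies within $a^3$ of its mean with certainty. This proves (b), and it also makes the boson mass in any fixed interval bounded with certainty.

Both contact interactions factorize in this limit. For smooth $t$ of compact support, with $\rho_\alpha$ the density of $\gamma_\alpha$,

$$
\int t\,\langle:\!\hat n^2\!:\rangle_\alpha=\int t\,n^2+o(1),\qquad\int t\,\langle\hat n\hat\rho\rangle_\alpha=\int t\,n\rho_\alpha+o(1).\tag{C4}
$$

To see this, single out one particle and fix all other coordinates. As a function of its position, $t|\Phi_\alpha|^2$ is Hölder continuous with exponent $1/2$, with norm controlled by the squared local $H^1$ norm. The interaction integrates this function against the empirical measure of the other bosons.

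Replacing the function by its tent interpolation costs $O(\sqrt a)$ in total, by the kinetic and mass bounds. Replacing the tent integrals by their means costs $O[(a^3+r)/a]$. Undoing the interpolation gives Eq. (C4).

### 3. Pasting

Localize the old bosons with $\tilde\chi$. Add a second, distinguishable flavor of bosons in the coherent state $\chi\sqrt{n^\sharp/r}$, as permitted by Sec. II A. For the fermions, use the field $\tilde\chi\hat\psi_f+\chi\hat\psi_f^\sharp$, where $\hat\psi_f^\sharp$ is in the independent gauge-invariant quasi-free state $\gamma^\sharp$.

The new fermionic one-body matrix is $\tilde\chi\gamma_\alpha\tilde\chi+\chi\gamma^\sharp\chi$. The boson density converges to $(1-w)n+wn^\sharp=n^\sharp$.

By Eq. (C2), the ramps contribute $O(1/R)$ to the kinetic energies. The bosonic kinetic energy removed is at least $\int w(\partial\sqrt n)^2-o(1)$, by Ref. [24] and lower semicontinuity.

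The new particles are independent of the old ones. Equation (C4) therefore gives the change in interaction energy as

$$
\frac u2\int(n^{\sharp2}-n^2)+g\int w\,(n^\sharp\rho^\sharp-n\rho_\alpha)+o(1),
$$

where $\rho^\sharp$ is the density of $\gamma^\sharp$, and each term is integrated over its own window. Adding the one-body terms gives Eq. (11). ∎

## Appendix D: Proof of Lemma 3

Let $\tilde\beta_j$ be $\beta_j$ truncated to $[1,2]$. If a box is bad, at least one of two events occurs:

* *Slow event:* $\beta_j\ge1$ throughout the following slab.
* *Fast event:* $\tilde\beta_j$ oscillates by one within these two slabs.

Consider $k$ boxes whose sites form a sparse set and whose slab indices have the same parity.

*Slow events.* Equation (12) gives

$$
\Big\|\exp\Big\{-T\Big(H-E+\kappa\sum_S\mathbf 1[\beta_j<1]\Big)\Big\}\Big\|\le e^{-\kappa T|S|/2}.
$$

Multiply these bounds over the slabs and use the Feynman-Kac formula. All $k$ boxes are slow with probability at most $e^{-k\kappa T/2}$.

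*Fast events.* We use Davies' bound [25],

$$
\|e^{\mathcal A}e^{-t(H-E)}e^{-\mathcal A}\|\le\exp\big(t\sup|\nabla\mathcal A|^2\big),
$$

valid for bounded Lipschitz $\mathcal A$. It follows because the Hermitian part of $e^{\mathcal A}He^{-\mathcal A}$ is $H-|\nabla\mathcal A|^2$.

At distinct sparse sites, the gradients act on different particles. Choose one time interval of length $t_a$ in the double slab of each box, and apply the bound between successive endpoints. The increments satisfy

$$
\Big\langle\exp\sum_a z_a\,\delta\tilde\beta_a\Big\rangle\le\exp\Big(\Gamma\sum_az_a^2t_a\Big)
$$

for all real $z_a$. Thus they all exceed given thresholds $\delta_a$, with prescribed signs, with probability at most $\prod_a\exp[-\delta_a^2/(4\Gamma t_a)]$.

By dyadic chaining, an oscillation by one requires an increment of size at least $2^{-i/4}/13$ on a dyadic subinterval of some level $i$. All $k$ boxes are therefore fast with probability at most

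$$
\Big[\sum_{i\ge0}2^{i+1}\exp\Big(-\frac{2^{i/2}}{1352\,\Gamma T}\Big)\Big]^k .
$$

*Contours.* Any set of boxes contains a fixed fraction with the separation assumed above. If these are all bad, at least half are slow or at least half are fast. Hence any $k$ specified boxes are all bad with probability at most $\mathfrak p^k$, where $\mathfrak p\to0$ as $\Gamma/\kappa\to0$.

We finish with Peierls' contour argument [26], allowing bad boxes to be connected through corners. A bad path crosses $k$ slabs with probability at most $L(8\mathfrak p)^k$, which tends to zero. In the absence of such a path, planar duality gives a closed good chain around the ring.

Bad clusters are thus almost surely finite. If two good boxes in one slab are not joined by a good chain, a closed bad path separates them. If this path has $k$ boxes, it passes within $k$ steps of one of the two. The failure probability is at most

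$$
2\mathfrak p+C\sum_{k\ge1}k^2(8\mathfrak p)^k,
$$

independently of $L$. ∎
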